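\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{sublemma}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\del}{\setminus}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\begin{abstract}
The density of a matroid of positive rank is its number of points divided by its rank. Campbell, Grace, Oxley, and Whittle found the ten minor-minimal simple matroids that are not the union of two independent sets. They conjectured that the corresponding list is finite for any number of independent sets and, more generally, that for each real $t$ only finitely many matroids are minor-minimal with density exceeding $t$, or with density at least $t$. We prove the first conjecture for three independent sets, and the others for all $t$ below a constant that exceeds three. We also prove all of the conjectures, for every $t$, for matroids of bounded branch-width. No representability is assumed.
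\end{abstract}

\title{Finiteness theorems for density-critical matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We refer to Oxley~\cite{JGO11} for undefined terms, and we count matroids up to isomorphism. The number of points (rank-one flats) of a matroid $M$ is denoted by $\varepsilon(M)$. The \emph{density} $d(M)$ is $\varepsilon(M)/r(M)$, or zero when $r(M)=0$. The following definitions are due to Campbell, Grace, Oxley, and Whittle~\cite{CGOW}. A matroid is \emph{density-critical} if it is denser than each of its proper minors. For $t\ge0$, it is \emph{strictly $t$-density-critical} if it is minor-minimal with density greater than $t$. For $t>0$, it is \emph{$t$-density-critical} if it is minor-minimal with density at least $t$. We call a matroid \emph{$t$-critical} if it is of either of the last two kinds.

Edmonds~\cite{JE65} proved that $E(M)$ can be covered by $k$ independent sets exactly when $|A|\le k\,r(A)$ for all $A\subseteq E(M)$. Hence the minor-minimal simple matroids with no such covering are the strictly $k$-density-critical matroids. For $k=2$, these were determined in \cite[Theorem~1.3]{CGOW}.

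\begin{theorem}\label{ten}
Exactly ten matroids are minor-minimal among the simple matroids that have no covering by two independent sets.
\end{theorem}

The same paper lists the density-critical matroids of density at most $\tfrac94$. It also makes four finiteness conjectures \cite[Conjectures~1.5--1.8]{CGOW}, which together amount to the following.

\begin{conjecture}\label{conj}
For each real number $t\ge0$, the number of $t$-critical matroids is finite.
\end{conjecture}

As observed in \cite{CGOW}, this holds inside every class that is well-quasi-ordered under minors. In particular, the work announced in \cite{GGW14} gives it for the matroids representable over a fixed finite field. For arbitrary matroids, we know of no earlier result beyond $t=\tfrac94$. Our main result is the following.

\begin{theorem}\label{main}
There is a constant $\tau>3$ such that Conjecture~\ref{conj} holds for every real number $t$ with $0\le t<\tau$.
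\end{theorem}

This includes the next case of the covering problem, for which the proof gives an explicit bound.

\begin{corollary}\label{three}
Only finitely many matroids are minor-minimal among the simple matroids that have no covering by three independent sets. Each has at most $2^{2^{10^8}}$ elements.
\end{corollary}

For graphs, Eppstein~\cite{DE10} used well-quasi-ordering to show that the analogous critical densities are well-ordered. Theorem~\ref{main} gives a partial counterpart for all matroids.

\begin{corollary}\label{order}
The numbers below $\tau$ that are densities of density-critical matroids form a well-ordered subset of $[0,3]$. Each is the density of only finitely many density-critical matroids.
\end{corollary}

Theorem~\ref{main} follows from the next two results. The first places no restriction on $t$.

\begin{theorem}\label{bounded}
For every real $t\ge0$ and every positive integer $w$, there are finitely many $t$-critical matroids of branch-width at most $w$. If $t=p/q$ for positive integers $p$ and $q$, then each has at most $2^{(pw+q+2)^{w+3}}$ elements.
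\end{theorem}

\begin{theorem}\label{width}
Suppose $0\le t\le3$. Let $\ell=\lfloor 4/(3-t)\rfloor$ if $t<3$, and let $\ell=346$ if $t=3$. Every $t$-critical matroid has branch-width at most $9\binom{\ell+1}{2}+4$.
\end{theorem}

Over a fixed finite field, matroids of bounded branch-width are well-quasi-ordered~\cite{GGW02}. Kapadia~\cite{RK15} used this to show that minor-closed classes of such matroids have rational limiting densities. His work is the closest to Theorem~\ref{bounded}, and we use his device of removing the part of a matroid between two linked separations. Well-quasi-ordering is not available to us, since the spikes, which have branch-width three, include an infinite antichain~\cite{GGW02}. Similarly, the grid theorem of \cite{GGW07} does not give Theorem~\ref{width}. It requires a corank-two uniform minor to be excluded, and all minors of $U_{q,q+2}$ have density at most two.

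The cycle matroid of a simple plane triangulation with $r+1$ vertices is density-critical and has density $3-3/r$. These matroids have unbounded branch-width, so no bound in Theorem~\ref{width} can hold uniformly for $t<3$. The case $t=3$ needs an additional argument. We do not settle Conjecture~\ref{conj} for larger $t$, and the covering problem remains open for $k\ge4$. By Theorem~\ref{bounded}, what remains is exactly to bound the branch-width.

\section{Preliminaries}

This section states three known connectivity theorems and derives the basic properties of $t$-critical matroids. The symbols $E$, $r$, and $\cl$ without subscripts refer to $M$, and we often write $e$ for $\{e\}$. Let
$$\lambda(A)=r(A)+r(E-A)-r(M)=r(A)+r^*(A)-|A|.$$
For disjoint sets $A$ and $B$, let $\kappa(A,B)$ be the minimum of $\lambda(W)$ over all $W$ with $A\subseteq W\subseteq E-B$. An edge of a branch-decomposition that displays $A$ has width $\lambda(A)+1$.

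We use Tutte's Linking Theorem in the form proved by Geelen, Gerards, and Whittle~\cite{GGW07} (see also \cite[Section~8.5]{JGO11}).

\begin{theorem}\label{link}
Let $A$ and $B$ be disjoint subsets of $E$. There is an independent set $C\subseteq E-(A\cup B)$ such that $(M/C)|A=M|A$ and $(M/C)|B=M|B$, while
$$r_{M/C}(A\cup B)=r(A)+r(B)-\kappa(A,B).$$
\end{theorem}

The same authors proved that every matroid has a linked branch-decomposition of optimal width \cite[Theorem~2.1]{GGW02}. Rooting such a decomposition at a leaf gives the following.

\begin{theorem}\label{tree}
Let $M$ have branch-width at most $w$, let $|E|\ge2$, and let $e\in E$. There is a rooted binary tree whose nodes are non-empty subsets of $E-e$, with root $E-e$ and with the singletons as leaves, such that
\begin{itemize}
\item[(i)] every non-leaf node is the disjoint union of its two children;
\item[(ii)] $\lambda(A)\le w$ for every node $A$; and
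\item[(iii)] if $A$ is a descendant of $A'$ and $\lambda(B)\ge\lambda(A')$ for every node $B$ of the path from $A$ to $A'$, then $\kappa(A,E-A')=\lambda(A')$.
\end{itemize}
\end{theorem}

The third result is due to Oum and Seymour~\cite{OS06}.

\begin{theorem}\label{welllinked}
Let $s\ge2$. If $M$ has branch-width greater than $s+1$, then there is an $s$-element set $Z\subseteq E$ such that $\lambda(A)\ge\min\{|Z\cap A|,|Z-A|\}$ for all $A\subseteq E$.
\end{theorem}

For a fixed $t$ and a matroid $N$, define
$$f(N)=\varepsilon(N)-t\,r(N).$$
For $A\subseteq E$, we abbreviate $f(M|A)$ to $f(A)$. When $M$ is simple,
\begin{equation}\label{split}
f(M)=f(A)+f(E-A)+t\lambda(A).
\end{equation}

\begin{lemma}\label{basic}
Let $M$ be $t$-critical. Then $M$ is simple and connected, and $0\le f(M)\le1$. If $N$ is a proper minor of $M$, then $f(N)\le0$; if also $r(N)>0$, then $f(N)<f(M)$.
\end{lemma}

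\begin{proof}
Simplification preserves density, so $M$ is simple. The assertions about $N$, and the inequality $f(M)\ge0$, follow from the definitions. For any element $e$, we have $f(M)\le f(M\del e)+1\le1$. If $\lambda(A)=0$ for a non-empty proper subset $A$ of $E$, then (\ref{split}) gives the contradiction $f(M)\le f(A)$.
\end{proof}

The next lemma is used in the proofs of both Theorem~\ref{bounded} and Theorem~\ref{width}. For represented matroids, a similar calculation appears in the proof of \cite[Theorem~5.1]{RK15}.

\begin{lemma}\label{shorten}
Let $X$ be a flat of a $t$-critical matroid $M$, and let $A$ be a non-empty proper subset of $X$. If $\kappa(A,E-X)=\lambda(X)$, then $f(A)<f(X)$.
\end{lemma}

\begin{proof}
Let $B=E-X$, take $C$ as in Theorem~\ref{link}, and let $N=(M/C)|(A\cup B)$. Both $N|A$ and $N|B$ are simple. As $\cl(A\cup C)\subseteq X$, no element of $B$ is parallel in $N$ to an element of $A$. Thus $N$ is simple and, by (\ref{split}),
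$$f(N)=f(A)+f(B)+t\lambda(X)=f(M)+f(A)-f(X).$$
Since $N$ is a proper minor of positive rank, $f(N)<f(M)$.
\end{proof}

\section{The critical matroids of bounded branch-width}

In this section, we prove Theorem~\ref{bounded}. Lemma~\ref{shorten} gives a bounded quantity that increases along a sequence of linked separations. When $t$ is irrational, we must also show that the increases cannot be arbitrarily small. For this we adapt the minimal-bad-sequence proof of the lemma on trees of Robertson and Seymour~\cite{RS90} (see also \cite{GGW02}).

A set of real numbers is well-ordered if and only if every infinite sequence in it has an infinite non-decreasing subsequence. Hence finite unions and finite sums of well-ordered sets are well-ordered.

\setcounter{theorem}{1}
\setcounter{sublemma}{0}

\begin{proof}[Proof of Theorem~\ref{bounded}]
For each $t$-critical matroid with at least two elements and branch-width at most $w$, fix a tree as in Theorem~\ref{tree}. Let $\cS$ be the disjoint union of the node sets of these trees. All functions of a node are evaluated in its own matroid. For $A\in\cS$, let
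$$h(A)=f(\cl(A))=f(A)+|\cl(A)-A|.$$
Submodularity gives $r(\cl(A)-A)\le\lambda(A)\le w$. Thus, by Lemma~\ref{basic} and (\ref{split}),
\begin{equation}\label{range}
|\cl(A)-A|\le tw\qquad\text{and}\qquad -tw\le h(A)\le1.
\end{equation}

\begin{sublemma}\label{children}
There is a finite set $\Delta$ of real numbers such that $h(A)-h(A_1)-h(A_2)\in\Delta$ whenever $A\in\cS$ has children $A_1$ and $A_2$.
\end{sublemma}

We have $f(A)=f(A_1)+f(A_2)+tj$, where $j=r(A_1)+r(A_2)-r(A)$. As $0\le j\le\lambda(A_1)\le w$, the assertion follows from (\ref{range}).

\begin{sublemma}\label{monotone}
If $A$ and $A'$ satisfy the hypothesis of Theorem~\ref{tree}(iii), then $h(A)\le h(A')$. The inequality is strict if $|A'-A|>tw$.
\end{sublemma}

Suppose $\cl(A)\subseteq W\subseteq\cl(A')$. Then $\lambda(W\cap A')\ge\lambda(A')$, and $W\cup A'$ is a spanning subset of $\cl(A')$. Hence
$$\lambda(W)+\lambda(A')\ge\lambda(W\cap A')+\lambda(W\cup A')\ge\lambda(A')+\lambda(\cl(A')).$$
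Thus $\kappa(\cl(A),E-\cl(A'))=\lambda(\cl(A'))$. By Lemma~\ref{shorten}, either $h(A)<h(A')$ or $\cl(A)=\cl(A')$. In the latter case, $|A'-A|\le tw$ by (\ref{range}). So \ref{monotone} holds.

Call a subfamily of $\cS$ \emph{good} if its image under $h$ is well-ordered. Call it \emph{$k$-closed} if it contains the children of each of its members $A$ with $\lambda(A)\ge k$.

\begin{sublemma}\label{good}
Let $0\le k\le w+1$ and let $\cD$ be $k$-closed. If $\{A\in\cD:\lambda(A)<k\}$ is good, then $\cD$ is good.
\end{sublemma}

We use downward induction on $k$, the case $k=w+1$ being trivial. Let $k\le w$. As $\cD$ is $(k+1)$-closed, it suffices to show that $\cD_k=\{A\in\cD:\lambda(A)=k\}$ is good. Suppose not, and call an infinite sequence in $\cD_k$ \emph{bad} if $h$ is strictly decreasing along it. Choose a bad sequence $A_1,A_2,\dots$ in which each $|A_i|$ is as small as possible, given $A_1,\dots,A_{i-1}$.

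Let $\cD'$ be the smallest $k$-closed family containing the children of every $A_i$. Then $\cD'\subseteq\cD$. Suppose that $\cD'$ contains a bad sequence $B_1,B_2,\dots$. For some $i$, the node $B_1$ is a proper descendant of $A_i$, and $\lambda\ge k$ on the path between them. By \ref{monotone}, $h(B_1)\le h(A_i)$. Thus $A_1,\dots,A_{i-1},B_1,B_2,\dots$ is bad, contrary to the choice of $A_i$.

It follows that $\{A\in\cD':\lambda(A)\le k\}$ is good. By induction, $\cD'$ is good. Every leaf has $h$-value $1-t$, so \ref{children} implies that $\{A_1,A_2,\dots\}$ is good. This contradiction proves \ref{good}.

Taking $k=0$, we see that $\cS$ is good. Let $s_k$ be the supremum of the lengths $s$ of sequences $A_1,\dots,A_s$ in $\cS$ such that each term is a child of the next and $\lambda(A_i)\ge k$ for all $i$. Then $s_{w+1}=0$.

\begin{sublemma}\label{depth}
If $0\le k\le w$ and $s_{k+1}$ is finite, then $s_k$ is finite.
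\end{sublemma}

Take such a sequence with $s>s_{k+1}$, and let $g=\lfloor tw\rfloor+1$. Let $i_0$ be the least index with $\lambda(A_{i_0})=k$. Given $i_j$, let $i_{j+1}$ be the least index such that $i_{j+1}\ge i_j+g$ and $\lambda(A_{i_{j+1}})=k$. Suppose this process stops at $i_m$. Each of $i_0$, $i_{j+1}-i_j$, and $s-i_m$ is at most $g+s_{k+1}$, so
$$s\le(m+2)(g+s_{k+1}).$$
By \ref{monotone}, each difference $h(A_{i_{j+1}})-h(A_{i_j})$ is positive. By \ref{children}, it is a sum of at most $g+s_{k+1}$ members of $h(\cS)+\Delta$. The set of all such sums is well-ordered, so its positive members are bounded below by some $\delta>0$ that does not depend on the sequence. By (\ref{range}), $m\delta\le tw+1$. Hence \ref{depth} holds.

We deduce that $s_0$ is finite. Each of our trees has at most $2^{s_0-1}$ leaves, so each of our matroids has at most $2^{s_0}$ elements.

Finally, suppose $t=p/q$ and let $a=pw+q+2$. We may take $\delta=1/q$, so $m+2\le a$ and $g\le a$. Thus $s_k\le a(a+s_{k+1})$, and $s_0\le a^2+a^3+\dots+a^{w+2}\le a^{w+3}$.
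\end{proof}

\section{Cocircuits in matroids of large branch-width}\label{cocircuits}

Throughout this section, $n$ is a positive integer and $M$ is any matroid of branch-width greater than $9n+4$. We show that certain restrictions of $M$ can be given many new points, in a minor, at the cost of one unit of rank.

The matroid in the next lemma is a tangle matroid in the sense of Geelen, Gerards, Robertson, and Whittle~\cite{GGRW06}. We include the short construction.

\begin{lemma}\label{tangle}
There is a matroid $T$ on $E$ of rank $3n+1$ whose rank function $\rho$ has the following properties.
\begin{itemize}
\item[(i)] $\lambda(A)\ge\min\{\rho(A),\rho(E-A)\}$ for all $A\subseteq E$.
\item[(ii)] $\lambda(X)=\rho(X)$ for every flat $X$ of $T$ other than $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta=3n+1$, and take $Z$ as in Theorem~\ref{welllinked} with $|Z|=3\theta$. Call $A$ \emph{small} if $\lambda(A)<\theta$ and $|A\cap Z|<\theta$. If $\lambda(A)<\theta$, then $A$ or $E-A$ is small; if also $|A\cap Z|\le2\theta$, then $A$ is small. Let $\rho(X)$ be the least value of $\lambda$ on a small set containing $X$, or $\theta$ if there is no such set. Then (i) holds, and $\rho(A)\le\lambda(A)$ whenever $|A\cap Z|\le2\theta$.

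The function $\rho$ is non-decreasing, with $\rho(\emptyset)=0$ and $\rho(E)=\theta$, and $\rho(\{e\})\le1$ for all $e$. If $\rho(X)$ and $\rho(X')$ are attained by small sets $A$ and $A'$, then
$$\rho(X\cup X')+\rho(X\cap X')\le\lambda(A\cup A')+\lambda(A\cap A')\le\rho(X)+\rho(X').$$
If $\rho(X)$ or $\rho(X')$ is $\theta$, the submodular inequality follows from monotonicity. So $\rho$ is the rank function of a matroid $T$. If $X\ne E$ is a flat of $T$ and $\rho(X)$ is attained by $A$, then $\rho(A)\le\lambda(A)=\rho(X)$. Hence $A=X$, and (ii) holds.
\end{proof}

Fix such a matroid $T$. By (i), for disjoint sets $A$ and $B$,
\begin{equation}\label{kappa}
\kappa(A,B)\ge\min\{\rho(A),\rho(B)\}.
\end{equation}
We call a set \emph{tight} if it is a flat of $T$ of rank at most $n$.

\begin{lemma}\label{tight}
Let $X$ be tight. Then $X$ is a flat of $M$, and every minor of $M$ with ground set $E-X$ is connected and has at least three elements.
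\end{lemma}

\begin{proof}
We have $|E-X|\ge\rho(E-X)\ge2n+1$. Take $e\in E-X$. Both $X\cup e$ and its complement have rank greater than $\rho(X)$ in $T$. Thus $\lambda(X\cup e)>\lambda(X)$, so $e\notin\cl(X)$.

Now let $N$ be a minor of $M$ on $E-X$. For $K\subseteq E-X$, submodularity and duality give
$$r(K)-r_N(K)\le r(M\del X)-r(N),\qquad r^*(K)-r_N^*(K)\le r(N)-r(M/X).$$
Adding these, we get $\lambda(K)\le\lambda_N(K)+\lambda(X)$. Suppose $(K,K')$ is a $1$-separation of $N$. Then $\lambda(K)\le\rho(X)<\rho(X\cup K')$, so $\rho(K)\le n$ by Lemma~\ref{tangle}(i). Likewise $\rho(K')\le n$. Hence $\rho(E)\le3n$, a contradiction.
\end{proof}

\begin{lemma}\label{cocircuit}
Let $Y$ be tight, and let $m$ be a positive integer with $\rho(Y)+\binom m2\le n$. Then $M$ has a cocircuit $D$ that avoids $Y$ and has $\rho(D)\ge m$.
\end{lemma}

\begin{proof}
For $X\supseteq Y$, let $N_X=(M^*\del Y)/(X-Y)$. By Lemma~\ref{tight}, $N_X$ is connected and has a circuit whenever $X$ is tight. The lemma is the case $H=X=Y$ of the following assertion, which we prove for all $m\ge1$ by induction.

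\begin{sublemma}\label{induct}
Suppose $Y\subseteq H\subseteq X$, where $X$ is tight and $\rho(X)+\binom m2\le n$. Let $D_0$ be a circuit of $N_X$. Then $N_X$ has a circuit $D$ such that $\rho(X\cup D)\ge\rho(X)+m$, and such that $D$ is independent in $N_H$ if $D_0$ is.
\end{sublemma}

If $\rho(X\cup D_0)\ge\rho(X)+m$, we take $D=D_0$. This covers the case $m=1$. Otherwise, let $X'=\cl_T(X\cup D_0)$. Then $\rho(X')\le\rho(X)+m-1$, so $\rho(X')+\binom{m-1}2\le n$.

Let $L$ be the component of $N_X|(X'-X)$ that contains $D_0$, and let $H'=X'-L$. In $N_X$, the sets $L$ and $H'-X$ are skew. Thus $N_{H'}|L=N_X|L$, and contracting $H'-X$ changes neither the rank nor the corank of $L$. Therefore
$$\lambda_{N_{H'}}(L)=\lambda_{N_X}(L)>0.$$
It follows that a basis of $N_{H'}\del L$ is dependent in $N_{H'}/L=N_{X'}$. So some circuit of $N_{X'}$ is independent in $N_{H'}$. By induction, $N_{X'}$ has a circuit $D'$ that is independent in $N_{H'}$ and satisfies
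\begin{equation}\label{gain}
\rho(X'\cup D')\ge\rho(X')+m-1.
\end{equation}

Some circuit of $N_{H'}$ is the union of $D'$ and a non-empty subset of $L$. Hence $N_{H'}|(L\cup D')$ is connected. This matroid is a minor of $N_X|((X'-X)\cup D')$, so one component $K$ of the latter contains $L\cup D'$. Fix $e\in D'$. We now choose a circuit $D$ of $N_X|K$ containing $e$.

If $D_0$ is dependent in $N_H$, we choose any such circuit. Suppose $D_0$ is independent in $N_H$. Then the component of $N_H|((X-H)\cup K)$ that contains $K$ also meets $X-H$, because $D_0\subseteq K$. Thus this restriction has a circuit $C$ that contains $e$ and meets $X-H$. The set $C-X$ is independent in $N_H$ and is a union of circuits of $N_X$. Let $D$ be one of these circuits that contains $e$. Then $D$ is independent in $N_H$.

In both cases, $D-X'$ is a non-empty union of circuits of $N_{X'}$ and is contained in $D'$. So $D-X'=D'$. As $D'$ is independent in $N_{H'}$, it is independent in $N_X$. Hence $D$ meets $X'-X$. By submodularity and (\ref{gain}),
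$$\rho(X\cup D)\ge\rho(X'\cup D')-\rho(X')+\rho(X\cup(D\cap X'))\ge(m-1)+\rho(X)+1.$$
This proves \ref{induct} and hence the lemma.
\end{proof}

\begin{corollary}\label{hub}
Let $Y$ be tight with $\rho(Y)=m\ge1$, and suppose $\binom{m+1}2\le n$. Then $M$ has a minor of rank $r(Y)+1$ with at least $\varepsilon(M|Y)+m+1$ points.
\end{corollary}

\begin{proof}
Take $D$ as in Lemma~\ref{cocircuit}. By (\ref{kappa}), $\kappa(Y,D)\ge m$. By Theorem~\ref{link}, there is a set $C\subseteq E-(Y\cup D)$ with $(M/C)|Y=M|Y$ and $r_{M/(C\cup D)}(Y)\le r(Y)-m$. Let $C'$ be a basis of $(M\del D)/(C\cup Y)$, and let $N=M/(C\cup C')$. Then $N|Y=M|Y$, and $Y$ spans a hyperplane of $N$ whose complement is $D$. Thus $r(N)=r(Y)+1$ and
$$r_N(D)=r(N)-r_{N/D}(Y)\ge r(Y)+1-r_{M/(C\cup D)}(Y)\ge m+1.$$
So $N$ has at least $m+1$ points outside $\cl_N(Y)$.
\end{proof}

\section{The $t$-critical matroids for $t$ at most three}

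In this section, we prove Theorem~\ref{width} and deduce the remaining results of the introduction. As in the proof of Theorem~\ref{ten} in \cite{CGOW}, we grow a set by repeatedly adding two elements at the cost of one unit of rank. The pairs come from the counting argument of \cite[Lemma~2.1]{CGOW}. Here we also keep the set tight, so that Corollary~\ref{hub} applies to it.

\setcounter{theorem}{1}
\setcounter{sublemma}{0}

\begin{proof}[Proof of Theorem~\ref{width}]
Let $n=\binom{\ell+1}2$, and assume that $M$ is $t$-critical with branch-width greater than $9n+4$. We use the notation of Section~\ref{cocircuits}. Since $M$ is connected, Lemma~\ref{tangle}(ii) implies that $T$ has no loops. For a tight set $X$, let
$$\varphi(X)=f(X)+\rho(X).$$

\begin{sublemma}\label{upper}
If $X$ is tight and $1\le\rho(X)\le\ell$, then $\varphi(X)\le t$.
\end{sublemma}

By Corollary~\ref{hub}, $M$ has a minor $N$ with $f(N)\ge\varphi(X)+1-t$. By Lemma~\ref{basic}, $f(N)\le1$. So \ref{upper} holds.

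\begin{sublemma}\label{closure}
If $A\ne\emptyset$ and $\rho(A)\le n$, then $f(\cl_T(A))\ge f(A)$, with equality only if $\cl_T(A)=A$.
\end{sublemma}

The set $X=\cl_T(A)$ is tight, so it is a flat of $M$. By (\ref{kappa}), $\kappa(A,E-X)\ge\rho(A)=\lambda(X)$. Thus \ref{closure} follows from Lemma~\ref{shorten}.

Let $X$ be a non-empty tight set with $\rho(X)<n$. Then $M/X$ is loopless and has positive rank. If it were simple, we would have $f(M/X)=f(M)-f(X)\ge f(M)$, contrary to Lemma~\ref{basic}. So $M/X$ has a $2$-circuit. For any such circuit $\{a,b\}$, the set $X'=\cl_T(X\cup a)$ is tight. It is therefore a flat of $M$, and so it contains $b$. We call the passage from $X$ to $X'$ a \emph{step}, and we call the step \emph{plain} if $X'=X\cup\{a,b\}$. Since $f(X\cup\{a,b\})=f(X)+2-t$, we obtain the following from \ref{closure}.

\begin{sublemma}\label{step}
Each step increases $\rho$ by one and increases $\varphi$ by at least $3-t$. A step that is not plain increases $\varphi$ by more than $3-t$.
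\end{sublemma}

Fix an element $e$. By \ref{closure}, $\varphi(\cl_T(\{e\}))\ge2-t$. Taking $\ell-1$ steps from $\cl_T(\{e\})$ and applying \ref{upper}, we get $\ell(3-t)-1\le t$. If $t<3$, this is a contradiction, since then $\ell>\frac4{3-t}-1=\frac{t+1}{3-t}$.

We may now assume that $t=3$, so $\varphi$ is integer-valued.

\begin{sublemma}\label{plain}
There is a non-empty tight set $X_0$ with $\rho(X_0)\le277$ such that, in every sequence of at most $69$ steps starting from $X_0$, all steps are plain.
\end{sublemma}

Suppose not. Starting from $\cl_T(\{e\})$, where $\varphi\ge-1$, we can then increase $\varphi$ five times, using at most $69$ steps each time. The resulting set has $\varphi\ge4$ and $\rho\le346$, contrary to \ref{upper}. Hence \ref{plain} holds.

We shall choose a sequence of steps $X_0,X_1,\dots,X_{69}$. Write $P_i$ for the pair $X_i-X_{i-1}$. We say that $P_i$ \emph{hangs from} $z$ if $z\in X_{i-1}$ and $P_i\cup z$ is a triangle of $M$.

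\begin{sublemma}\label{hang}
Suppose $X_0,\dots,X_i$ have been chosen, where $i\le68$. Let $z\in X_i-X_0$, and suppose that at most one of $P_1,\dots,P_i$ hangs from $z$. Then $P_{i+1}$ can be chosen to hang from $z$.
\end{sublemma}

Since $f(M/z)<f(M)$, we have $|E|-\varepsilon(M/z)\ge4$. Thus
$$\sum_L(|L|-2)\ge3,$$
where $L$ ranges over the lines of $M$ that contain $z$ and have at least three points. Suppose such a line $L$ is contained in $X_i$, and take the least $j$ with $L\subseteq X_j$. Then $j\ge1$. As $X_{j-1}$ is a flat, it contains at most one element of $L$. So $L$ consists of $P_j$ and one element of $X_{j-1}$, and either $z\in P_j$ or $P_j$ hangs from $z$. There is at most one line of each kind, so the lines inside $X_i$ contribute at most two to the sum. Some line in the sum therefore meets $X_i$ only in $z$. Two of its other elements form a $2$-circuit of $M/X_i$, and the corresponding step is plain. This proves \ref{hang}.

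We now choose the $69$ pairs, in two groups. Choose $P_1$ arbitrarily and take $y\in P_1$. Let $P_2$ hang from $y$ and, for $3\le i\le8$, let $P_i$ hang from an element of $P_{i-1}$. Let
$$U=\{y\}\cup P_2\cup\dots\cup P_8.$$
Then $|U|=15$ and $r(U)=8$. In the next fifteen steps, we hang one further pair $Q_u$ from each $u\in U$. Let $Y$ be the union of $U$ and these fifteen pairs. Then $|Y|=45$ and $r(Y)=23$. Let $B$ be a transversal of $P_1,\dots,P_{23}$ that contains $y$. It is a basis of $M|Y$.

Next choose $P_{24}$ arbitrarily and take $x=x_1\in P_{24}$. For $i=1,\dots,23$ in turn, hang a pair $\{a_i,b_i\}$ from $x_i$ and, if $i<23$, also hang a pair $\{x_{i+1},s_i\}$ from $x_i$. This uses the remaining $45$ steps. Let
$$A=\{a_1,\dots,a_{23}\},\qquad S=\{s_1,\dots,s_{22}\},\qquad J=S\cup x.$$
The set $B\cup J\cup A$ is a transversal of $P_1,\dots,P_{69}$. Every $X_i$ is a flat of both $M$ and $T$, so this transversal is independent in both matroids.

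\begin{sublemma}\label{book}
$M$ has a proper minor $N$ of rank $24$ on $Y\cup\{x\}\cup A\cup\{b_1,\dots,b_{23}\}$ such that $(N/x)|Y=M|Y$, the set $A$ is a basis of $N/x$, and $\{x,a_i,b_i\}$ is a triangle of $N$ for all $i$.
\end{sublemma}

Let $(V,W)$ be a partition of $E-J$ with $Y\subseteq V$ and $A\subseteq W$. Then
$$\lambda_{M/J}(V)\ge\max\{\lambda(V\cup J),\lambda(W\cup J)\}-23.$$
Both $\rho(V\cup J)$ and $\rho(W\cup J)$ are at least $46$. Since $\rho(V)+\rho(W)\ge3n+1-23$, one of $\rho(V)$ and $\rho(W)$ is also at least $46$. By Lemma~\ref{tangle}(i), the maximum above is at least $46$. Hence $\kappa_{M/J}(Y,A)\ge23$.

Apply Theorem~\ref{link} to $Y$ and $A$ in $M/J$, obtaining a set $C$. In $M/(J\cup C)$, the restriction to $Y$ is $M|Y$, the set $A$ is independent, and $Y\cup A$ has rank $23$. Moreover, $J\cup C\cup A$ is independent in $M$. The triangles $\{x_i,x_{i+1},s_i\}$ show that $\cl(S\cup x_i)=\cl(J)$ for all $i$. Thus $\{x,a_i,b_i\}$ is a triangle of $M/S$. This triangle is skew to $C$ in $M/S$, so it avoids $C$ and is a triangle of $M/(S\cup C)$. Restricting the last matroid gives $N$, and \ref{book} holds.

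In $N$, the $23$ lines $L_i=\cl_N(\{x,a_i\})$ are distinct. Since $(N/x)|Y$ is simple, no element of $Y$ is parallel to $x$, and each $L_i$ contains at most one element of $Y$. Suppose exactly $k$ of these lines avoid $Y$. Counting $Y$, the element $x$, and the further points of the lines $L_i$, we get
$$\varepsilon(N)\ge45+1+23+k.$$
But $\varepsilon(N)\le3r(N)=72$, so $k\le3$.

Let $I$ be the set of elements of $Y$ that lie on the lines $L_i$. Then $|I|\ge20$. In $N/x$, the members of $I$ are parallel to distinct members of $A$, so $I$ is independent in $M|Y$. Deleting $j$ of the pairs $Q_u$ from $Y$ leaves a set of rank $23-j$. Hence $I$ meets at least twelve of these pairs. Choose a $12$-element subset $U'$ of $U$ such that, for each $u\in U'$, we can write $Q_u=\{p_u,q_u\}$ with $p_u\in I$. For each such $u$, if $p_u\in L_i$, choose $p'_u\in\{a_i,b_i\}$ so that $\{x,p_u,p'_u\}$ is a triangle of $N$. Let
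$$N'=N/\{p'_u:u\in U'\}.$$

In $N/x$, each $p'_u$ is parallel to $p_u$, and $\{p_u:u\in U'\}$ is independent and skew to $U$. Therefore $x$ is not a loop of $N'$, and $(N'/x)|U=M|U$. It follows that $U\cup x$ has rank $9$ in $N'$, and that the fifteen lines joining $x$ to the elements of $U$ are distinct.

Take $u\in U'$. In $N'$, the element $p_u$ is parallel to $x$, so $\{u,p_u\}$ is independent. Hence the triangle $\{u,p_u,q_u\}$ of $N$ is still a triangle of $N'$. Thus $q_u$ is a third point on the line of $N'$ through $x$ and $u$. We conclude that the restriction of $N'$ to
$$\{x\}\cup U\cup\{q_u:u\in U'\}$$
is simple, has rank $9$, and has $1+15+12=28$ elements. This is a proper minor of $M$ of density greater than three, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $t\le3$, the result follows from Theorems~\ref{bounded} and~\ref{width}. In particular, the set of strictly $3$-density-critical matroids is finite, and it contains $U_{2,7}$. Let $\tau$ be the least density of a member of this set. Then $\tau>3$. Suppose $3<t<\tau$ and $M$ is $t$-critical. As $d(M)>3$, the matroid $M$ has a strictly $3$-density-critical minor $N$. Since $d(N)\ge\tau>t$, we have $N=M$. So there are finitely many choices for $M$.
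\end{proof}

\begin{proof}[Proof of Corollary~\ref{three}]
The matroids in question are strictly $3$-density-critical. By Theorem~\ref{width}, their branch-width is at most $9\binom{347}2+4<10^6$. Apply Theorem~\ref{bounded} with $(p,q,w)=(3,1,10^6)$, noting that $(3\cdot10^6+3)^{10^6+3}<2^{10^8}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{order}]
A density-critical matroid of density greater than three is at least as dense as its strictly $3$-density-critical minors, so its density is at least $\tau$. A density-critical matroid of density $t>0$ is $t$-critical, and only the empty matroid is density-critical of density zero. Thus each density below $\tau$ occurs finitely often.

Finally, suppose that $M_1,M_2,\dots$ are density-critical and that their densities decrease strictly to a limit $t<\tau$. Each $M_i$ has a strictly $t$-density-critical minor $N_i$, and $t<d(N_i)\le d(M_i)$. The matroids $N_i$ therefore have infinitely many different densities, contrary to Theorem~\ref{main}.
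\end{proof}

\end{document}
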